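\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{Gap scale and pair structure of wide, lightly doped\\
$n$--leg Hubbard ladders in weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the one--loop renormalization group equations of the lightly doped,
periodic $n$--leg Hubbard ladder in the limit of large $n$. For even $n$ and any
$0<t_\perp<t$, the leading gap scale obeys
$\ln(t/\Delta_n)\sim4\pi\kappa n\sqrt{t^2-t_\perp^2}/U$, where $\kappa$ is a pure
number fixed by a four--band problem. The most attractive Cooper eigenvectors are
$d$--wave--like singlets, each confined to four bands, while the bands at
$p_y=\pm\pi/2$ remain weakly coupled. For odd $n$ the gap scale falls faster than any
exponential in $n$.
\end{abstract}
\maketitle

Holes doped into a two--leg Hubbard ladder form singlet pairs, and the doped ladder
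has a spin gap \cite{Noack,BF}. Bulut and Scalapino \cite{BS} asked how this gap
evolves with the number of legs $n$. They solved a Bethe--Salpeter equation with an
RPA spin--fluctuation interaction numerically for periodic ladders with $n=2$, 4 and 6
and $t_\perp=t/2$. They found a $d_{x^2-y^2}$--like eigenfunction which is largest at
$p_y=0$ and $\pi$ and, for $n=4$, vanishes at $p_y=\pm\pi/2$.

In one dimension the particle--particle and particle--hole logarithms are of the same
order, so a systematic weak--coupling treatment has to sum both. Lin, Balents and
Fisher \cite{LBF} derived the renormalization group (RG) equations that do this for
any $n$, including the transverse umklapp couplings present for even $n$. They obtained
phase diagrams for $n\le4$ by numerical integration, and estimated from the $1/n$
corrections that the gap behaves as $e^{-n}$. For open ladders at half filling,
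Ledermann, Le Hur and Rice \cite{LLR} found a decoupling into pairs of bands for $n=3$
and 4 and conjectured it for somewhat larger $n$; the large--$n$ crossover in that
regime was studied in Ref.~\cite{Led}. More recent work has reexamined the two--leg flow
\cite{GJK} and has treated wide cylinders on the assumption that the two--dimensional
limit is a superconductor \cite{GK}. To our knowledge, the large--$n$ solution of the
doped periodic flow has not been determined.

Here we determine it up to the first instability. We obtain the exponential rate for
even $n$, the structure of the attractive pair states, and an even--odd effect which
the estimate $e^{-n}$ does not contain. What we prove are statements about the one--loop
equations. Their use for the Hubbard model as $U\to0$, and the identification of their
divergence scale $\ell_n$ with $\ln(t/\Delta_n)$, are the standard assumptions of
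Refs.~\cite{BF,LBF}.

The Hamiltonian, periodic in the leg index $j=1,\dots,n$, is
\begin{equation}
H=-\sum_{i,j,\sigma}\big(t\,c^\dagger_{i+1,j\sigma}c_{i,j\sigma}
+t_\perp c^\dagger_{i,j+1\sigma}c_{i,j\sigma}+{\rm h.c.}\big)
+U\sum_{i,j}n_{i,j\uparrow}n_{i,j\downarrow},
\end{equation}
with $U>0$ and infinitely long legs. We label the bands by their transverse momenta
$a\in(2\pi/n){\bf Z}$ modulo $2\pi$. For $|\mu|+2t_\perp<2t$ every band has Fermi points
$\pm k_a$ and a velocity $v_a=2t\sin k_a$. We take $\mu$ generic, so that there are no
longitudinal umklapps and no accidental relations among the $k_a$.

Let $(U/n)\,g(a,b;a',b')$ be the amplitude for a right mover in band $a$ and a left
mover in band $b$ to scatter into $a'$ and $b'$. Momentum conservation allows forward
scattering $(a,b;a,b)$, Cooper scattering $(a,-a;b,-b)$ and, for even $n$, the transverse
umklapps \cite{LBF}
\begin{equation}
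(a,a;\pi+a,\pi+a),\qquad(a,\pi-a;-a,\pi+a).
\end{equation}
We write each amplitude as $g=(w+u)-u\,{\boldsymbol\sigma}_R\cdot{\boldsymbol\sigma}_L$,
abbreviated $g=(u,w)$. Its triplet part is $w$ and its singlet part is $w+4u$. Spin
algebra gives two products,
\begin{align}
(u,w)*(\bar u,\bar w)&=(u\bar w+w\bar u+4u\bar u,\ w\bar w),\nonumber\\
(u,w)\circ(\bar u,\bar w)&=(u\bar w+w\bar u,\ w\bar w+4u\bar u).
\end{align}
The first multiplies singlet and triplet parts separately. The second multiplies the
particle--hole combinations $w\pm2u$ separately. With $te^{-\ell}$ the running energy
and $\tau=U\ell/\pi n$, the one--loop equations are
\begin{equation}
\dot g(a,b;a',b')=\sum_{p,p'}
\frac{-g(a,b;p,p')*g(p,p';a',b')+g(a,p';p,b')\circ g(p,b;a',p')}{v_p+v_{p'}} .
\label{RG}
\end{equation}
Every allowed amplitude starts at the Hubbard value $(\frac12,0)$. We denote by
$\tau_n=U\ell_n/\pi n$ the time at which the solution diverges.

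For even $n$ we consider the lightly doped limit, in which $\mu\to0$ is taken after
$U\to0$. The longitudinal umklapps are then still absent, and
\begin{equation}
v_a=v(a)=2\sqrt{t^2-t_\perp^2\cos^2a},\qquad 0<t_\perp<t .
\end{equation}
The flow is invariant under the group $G$ generated by $a\to-a$ and $a\to\pi+a$, acting
on all indices at once. We call the orbits of $G$ multiplets. They are the quartets
$\{\pm a,\pi\pm a\}$, the doublet $\{0,\pi\}$ and, if 4 divides $n$, the nodal doublet
$\{\pm\pi/2\}$. The umklapps act only within a multiplet.

We first consider one multiplet on its own, with its Cooper amplitudes started from zero
and all its other amplitudes from $(\frac12,0)$. We call this the reference flow. It
describes the ladder after the uniform repulsion has been screened in the Cooper channel,
as will be shown below. Primes on couplings denote derivatives with respect to
$\theta=\tau/2v_a$. For a quartet set
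\begin{align}
d_1&=g(a,a;a,a),&x_1&=g(a,a;\pi+a,\pi+a),\nonumber\\
d_2&=g(a,\pi-a;a,\pi-a),&x_2&=g(a,\pi-a;-a,\pi+a),\nonumber\\
d_3&=g(a,-a;a,-a),&x_3&=g(a,-a;\pi-a,\pi+a),
\end{align}
and $f=g(a,\pi+a;a,\pi+a)$. Each pair $(d_i,x_i)$ forms a $2\times2$ particle--particle
block, while $(f,x_1,x_2,x_3)$ form a $4\times4$ particle--hole block. The two remaining
Cooper amplitudes stay zero. With $\{i,j,k\}=\{1,2,3\}$, Eq.~(\ref{RG}) becomes
\begin{align}
d_i'&=-d_i*d_i-x_i*x_i+d_i\circ d_i,\nonumber\\
x_i'&=-2d_i*x_i+2f\circ x_i+2x_j\circ x_k,\nonumber\\
f'&=-f*f+f\circ f+\textstyle\sum_i x_i\circ x_i .
\label{quartet}
\end{align}
Writing $x_i=(u_i,w_i)$, $d_i=(-\sigma_i,z_i)$, $f=(q,z)$ and $h_i=z-z_i$, this reads
\begin{align}
u_i'&=(2h_i+8\sigma_i)u_i+2(\sigma_i+q)w_i+2(u_jw_k+w_ju_k),\nonumber\\
w_i'&=2h_iw_i+8qu_i+2(w_jw_k+4u_ju_k),\nonumber\\
\sigma_i'&=4\sigma_i^2+2u_iw_i+4u_i^2,\qquad z_i'=4\sigma_i^2-w_i^2,\nonumber\\
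q'&=-4q^2+2\textstyle\sum_ju_jw_j,\qquad z'=4q^2+\sum_j(w_j^2+4u_j^2).
\label{comp}
\end{align}
Initially $u_1=u_2=q=\frac12$, $\sigma_1=\sigma_2=-\frac12$, and all other variables vanish.
The indices 1 and 2 remain equivalent. This problem contains no parameter. Let $\kappa$
be its divergence time, and let
\begin{equation}
\Lambda(\theta)=w_3+4u_3+4\sigma_3-z_3
\end{equation}
be minus the singlet part of $d_3-x_3$. Finally, define the Cooper matrix
$C_{ab}=g(a,-a;b,-b)/2\sqrt{v_av_b}$ and the time $\tau_*=2\kappa v(0)$. Our results are
as follows.

(i) One has $\frac17\le\kappa<1$. For even $n\to\infty$, $\tau_n\to\tau_*$, that is
\begin{equation}
\ell_n=\big[4\pi\kappa+o(1)\big]\,\frac{n\sqrt{t^2-t_\perp^2}}{U}.
\label{main}
\end{equation}

(ii) Fix $0<\tau<\tau_*$ and let $n\to\infty$ through even values. Each quartet supports
two singlet eigenvectors of $C$ with $\phi_{\pi-a}=-\phi_a$ and eigenvalue
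\begin{equation}
-\frac1{2v_a}\Lambda\Big(\frac{\tau}{2v_a}\Big)+o(1).
\label{eig}
\end{equation}
The function $\Lambda$ increases strictly from 0 to $\infty$ on $[0,\kappa)$. The triplet
eigenvalues of these vectors are higher, and all other eigenvalues of $C$ are at least
$-o(1)$.

(iii) The two doublets develop no instability. Their reference flows, which the full flow
approaches for $0<\tau<\tau_*$, are bounded for all $\theta$.

(iv) For odd $n$ and any generic $\mu$ with $|\mu|+2t_\perp<2t$, there is a $c_0>0$ such
that $\ell_n\ge c_0\,n\ln n/U$ for large $n$.

We begin the proof with the doublets. An isolated forward amplitude obeys
$f'=-f*f+f\circ f$, and therefore equals
\begin{equation}
F(\theta)=(q_0,z_0),\qquad q_0=\frac1{2(1+2\theta)},\qquad z_0=2\theta q_0 .
\end{equation}
For $\{0,\pi\}$ the umklapps coincide with Cooper or forward amplitudes. In the
reference flow the Cooper amplitudes stay zero and the forward amplitude is $F$. For
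$a=\pi/2$ the two umklapps coincide and $g(a,-a;-a,a)$ stays zero. The other amplitudes obey
\begin{align}
d_1'&=-d_1*d_1-x_1*x_1+d_1\circ d_1,\qquad x_1'=-2d_1*x_1+2d_3\circ x_1,\nonumber\\
d_3'&=-d_3*d_3+d_3\circ d_3+x_1\circ x_1 .
\end{align}
Substitution verifies the solution
\begin{equation}
x_1=(\eta,0),\quad d_1=(\eta,\zeta),\quad d_3=(0,\zeta),\qquad
\eta=\frac1{2(1+4\theta)},\quad\zeta=\frac{\theta}{1+4\theta}.
\label{node}
\end{equation}
Both reference flows are thus bounded, and their Cooper matrices are nonnegative.

We turn to the quartet. On each face of the region $u_i,w_i,q,\sigma_i+q\ge0$, the
corresponding derivative in Eq.~(\ref{comp}) is nonnegative, so the flow stays in this
region. Scalar comparison then gives
\begin{equation}
q\ge q_0,\qquad z\ge z_0,\qquad\sigma_1\ge-q_0,\qquad\sigma_3\ge0,\qquad z_3\le\sigma_3 .
\label{signs}
\end{equation}
Moreover, $u_1$ and $w_1$ are strictly positive for $\theta>0$. Put $S_i=w_i+2u_i$, $S=S_1$,
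$D_i=h_i+q+\sigma_i$ and $e_i=w_i^2+2u_iw_i+4u_i^2$. Then $\frac34S_i^2\le e_i\le S_i^2$,
$2u_iw_i\le S_i^2/4$, and
\begin{equation}
S_i'=2(D_i+q+\sigma_i)S_i+8\sigma_iu_i+2S_jS_k,\qquad D_i'=e_i+\textstyle\sum_je_j,
\label{S}
\end{equation}
with $D_1(0)=0$ and $D_3(0)=\frac12$.

To bound $\kappa$ from above, let $Y=2D_1+2S_3$. Equation (\ref{S}) gives
$S'\ge(Y-4q_0)S$ and $Y'\ge\frac{17}2S^2$. In terms of $\lambda=\ln(1+2\theta)$,
$y=\ln(e^\lambda S)$ and $\tilde Y=e^\lambda Y/2$, these imply
\begin{equation}
dy/d\lambda\ge\tilde Y,\qquad d\tilde Y/d\lambda\ge\tfrac{17}8e^{2y},\qquad y(0)=\tilde Y(0)=0 .
\end{equation}
Hence $y\ge-\ln\cos(\sqrt{17/8}\,\lambda)$. Since $\pi\sqrt{2/17}<\ln3$, the solution diverges
before $\theta=1$. We also obtain $S\ge1/(1+2\theta)$.

For the lower bound, let $\sigma_i^+=\max(\sigma_i,0)$,
$P=\max_i(D_i+q+\sigma_i+2\sigma_i^+)$ and $Z=\max(S,S_3,P/2)$. Then $S_i'\le6Z^2$.
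Using $\sigma_i\ge-q$ and $\sigma_i^+\le2Z/3$ we find $P'\le(\frac{31}4+\frac{16}3)Z^2$.
Thus $Z'\le7Z^2$ with $Z(0)=1$. A bound on $Z$ bounds all the variables, so
$\kappa\ge\frac17$.

Next we show that $\Lambda$ increases to infinity. Let $R=\sigma_3-z_3\ge0$. The singlet
part of $d_3\circ d_3$ is $R^2+6R\sigma_3-3\sigma_3^2$, which is at most
$(R+3\sigma_3)^2\le\Lambda^2$. The equation for $d_3-x_3$ therefore gives
$\Lambda'\ge2S^2>0$. Suppose that $\Lambda$ stayed bounded on $[0,\kappa)$. Then $u_3$,
$w_3$, $\sigma_3$ and $\int S^2$ would be bounded, and with them $D_i$ and $q$. With
$I=\int_0^\theta\sigma_1^+$, the inequalities $\sigma_1'\le4\sigma_1^2+S^2$ and
$u_1'\ge(2D_1-2q+6\sigma_1)u_1$ give
$\sigma_1^+\le{\rm const}\times e^{4I}\le{\rm const}\times u_1$. So $\sigma_1$ would be
square integrable, and hence bounded. By Eq.~(\ref{S}), $S$ would be bounded too, which
contradicts the definition of $\kappa$.

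The last property of the quartet that we need concerns the other Cooper combination,
$\beta=d_3+x_3$. It is this property that excludes an earlier, collective instability
involving many quartets. Write
\begin{align}
\beta'&=-\beta*\beta+2F\circ\beta+J,\label{beta}\\
J&=d_3\circ d_3-2F\circ d_3+2(f-F)\circ x_3+2x_1\circ x_2 .\nonumber
\end{align}
We claim that both components of $\beta$ and of $J$ are nonnegative on $[0,\kappa)$.
By Eq.~(\ref{signs}) and $\theta<1$,
\begin{equation}
J_w\ge8q_0\sigma_3-2z_0z_3\ge4q_0\sigma_3(2-\theta)\ge0 .
\end{equation}
Since $u_3=3\theta^2+O(\theta^3)$ and $\sigma_3=O(\theta^4)$, the component
$\beta_u=u_3-\sigma_3$ is positive for small $\theta>0$. Consider an interval $[0,\theta]$
on which $\beta_u\ge0$. There $\beta_w\ge0$ by Eq.~(\ref{beta}), and
\begin{equation}
J_u\ge2(\sigma_3h_3-q_0z_3)+4u_1w_1 .
\end{equation}
It is enough to show that $\sigma_3h_3\ge q_0z_3$. For then $J_u>0$, so $\beta_u'>0$ at a
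first positive zero of $\beta_u$, and no such zero can exist.

On this interval $h_3'\ge4q_0^2+S^2$, so that $h_3$ increases and
\begin{equation}
h_3\ge4\theta q_0,\qquad h_3\ge\textstyle\int_0^\theta S^2 .
\end{equation}
Also $z_3'\le4\sigma_3^2$ and $\sigma_3'\ge8\sigma_3^2$, so that $z_3\le\sigma_3/2$ and
$z_3\le4\theta\sigma_3^2$. The desired inequality follows if either $h_3\ge q_0/2$ or
$\sigma_3\le1$. Suppose then that $h_3<q_0/2$ at time $\theta$. This forces
$\theta<\frac18$, $h_3<\frac14$ and $\int S^2<\frac14$. As long as $S_3\le1$, we have
$\sigma_3'\le4\sigma_3^2+1$, whence $\sigma_3\le\frac12\tan\frac14<\frac17$, and we have
$q\le\frac12+\frac18+\frac1{32}<\frac23$. Consequently
\begin{equation}
S_3'\le(2h_3+4q+8\sigma_3)S_3+2S^2\le5S_3+2S^2,\qquad S_3\le\tfrac12e^{5/8}<1 .
\end{equation}
So $S_3$ cannot reach 1 on $[0,\theta]$, and $\sigma_3<\frac17$. This proves the claim.

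We can now treat the full ladder. Fix $T<\tau_*$, so that all reference flows are bounded
on $0\le\tau\le T$, uniformly in $n$. Below, $c$ denotes constants independent of $n$. Let
$m_{ab}=1/(v_a+v_b)$ and $F_{ab}=F(m_{ab}\tau)$. For $a$ and $b$ in different multiplets,
put $f_{ab}=g(a,-b;a,-b)$. For such pairs Eq.~(\ref{RG}) gives
\begin{align}
\dot C_{ab}&=-(C*C)_{ab}+2m_{ab}f_{ab}\circ C_{ab},\nonumber\\
\dot f_{ab}&=m_{ab}\big(-f_{ab}*f_{ab}+f_{ab}\circ f_{ab}+4v_av_b\,C_{ab}\circ C_{ab}\big).
\label{inter}
\end{align}
Between matrices, $*$ means matrix multiplication of the singlet parts and of the triplet
parts, while $\circ$ acts entry by entry. Within a multiplet we set $f_{ab}=F_{ab}$ by
definition. We split $C=K+B$, where
\begin{equation}
\dot K=-K*K-B*K-K*B+2(mf)\circ K,\qquad K(0)=C(0).
\label{K}
\end{equation}
By Eq.~(\ref{inter}), $B$ remains block diagonal with respect to the multiplets. The entries
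of $B$, times $2v_a$, and the non--Cooper amplitudes within a multiplet will be called
local couplings. They have the initial values of the reference flow. They also obey its
equations, apart from terms that contain an entry of $K$ from the same multiplet.

The matrix $B$ commutes with $G$, and so it preserves the vectors that are constant on
multiplets. It follows that $K_{ab}$ and $f_{ab}$ depend only on the multiplets of $a$ and
$b$. In Eq.~(\ref{K}) we may therefore replace $B$ by the diagonal matrix $\tilde B$ of its
row sums. Let $\hat\beta$ be the diagonal matrix equal to $\beta(\tau/2v_a)/2v_a$ on
quartets and to zero on doublets, and put
\begin{equation}
E=K+\hat\beta,\qquad\alpha=\max\{0,-\lambda_{\min}(E_u),-\lambda_{\min}(E_w)\}.
\end{equation}
Consider the largest subinterval $[0,T']$ of $[0,T]$ on which $\alpha\le1$,
$|f_{ab}-F_{ab}|\le1$, and the local couplings lie within 1 of their reference values.
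There the singlet and triplet parts of $K$ are bounded below by $-c$. We show that all
three deviations are $o(1)$ on this interval and that $K$ stays finite, which gives
$T'=T$ for large $n$.

Let $\xi_a=(2v_a)^{-1/2}$. The solution of $\dot K^0=-K^0*K^0$ with $K^0(0)=C(0)$ has no
triplet part, and its singlet part is $2\xi\xi^T/(1+2|\xi|^2\tau)\ge0$. Its entries,
column norms and Hilbert--Schmidt norm are at most $c/(1+n\tau)$ times $1$, $\sqrt n$ and
$n$, respectively. The remainder $K^1=K-K^0$ obeys
\begin{equation}
\dot K^1=-K*K^1-K^1*K^0-\tilde B*K-K*\tilde B+2(mf)\circ K .
\end{equation}
Take the scalar product with $K^1$, and then with one of its columns $K^1_{\cdot a}$, using
singlet and triplet components. Since $K\ge-c$ and $K^0\ge0$,
\begin{align}
\frac{d}{d\tau}\|K^1\|_{\rm HS}&\le c\|K^1\|_{\rm HS}+c\|K^0\|_{\rm HS},\nonumber\\
\frac{d}{d\tau}|K^1_{\cdot a}|&\le c|K^1_{\cdot a}|+c\big(1+\|K^1\|_{\rm HS}\big)|K^0_{\cdot a}| .
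\end{align}
With $\epsilon=n^{-1/2}\ln^2n$, Gronwall's inequality gives
\begin{equation}
\|K^1\|_{\rm HS}\le c\ln n,\qquad|K^1_{\cdot a}|\le c\epsilon .
\label{est}
\end{equation}
In particular, $\int|K_{\cdot a}|\,d\tau\le c\epsilon$, $\int|K_{ab}|^2d\tau\le c\epsilon^2$
and $\int\|K\|_{\rm HS}\,d\tau\le c\ln n$. A second use of Gronwall's inequality shows that
the local couplings lie within $c\epsilon$ of their reference values, and that
$|f_{ab}-F_{ab}|\le c\epsilon^2$.

It remains to bound $\alpha$. Adding Eqs.~(\ref{beta}) and (\ref{K}),
\begin{equation}
\dot E=-E*E+2(mF)\circ E+\hat J+{\cal R},
\label{E}
\end{equation}
where $\hat J$ is diagonal, equal to $J/4v_a^2$ on quartets and to zero on doublets, and
\begin{equation}
{\cal R}=-(\tilde B-\hat\beta)*K-K*(\tilde B-\hat\beta)+2[m(f-F)]\circ K .
\end{equation}
The matrix $\tilde B-\hat\beta$ is $O(\epsilon)$, except for two bounded entries on the
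nodal doublet, which multiply only two rows or columns of $K$. Hence the operator norm of
${\cal R}$ satisfies $\int\|{\cal R}\|\,d\tau\le c\epsilon\ln n$. The two components of $mF$ are
\begin{align}
m_{ab}(F_{ab})_u&=\tfrac12\int_0^\infty e^{-s(v_a+v_b)}e^{-2s\tau}\,ds,\nonumber\\
m_{ab}(F_{ab})_w&=\tfrac12\int_0^\infty e^{-s(v_a+v_b)}(1-e^{-2s\tau})\,ds .
\end{align}
Both are positive semidefinite matrices with bounded diagonals. The entrywise product of
positive semidefinite matrices is positive semidefinite (Schur's theorem \cite{HJ}). Both
components of $2(mF)\circ E$ are therefore bounded below by $-c\alpha$.

We now follow the lowest eigenvalue, as in Hamilton's maximum principle \cite{Ham}. The
components of $E*E$ are $E_uE_w+E_wE_u+4E_u^2$ and $E_w^2$. In a unit eigenvector of $E_u$,
or of $E_w$, with eigenvalue $-\alpha$, the corresponding component has expectation value
at most $6\alpha^2$. Since $\hat J\ge0$, we have almost everywhere
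\begin{equation}
\dot\alpha\le6\alpha^2+c\alpha+c\|{\cal R}\|,\qquad\alpha(0)=0 .
\end{equation}
Thus $\alpha\le c\epsilon\ln n$, and $T'=T$. This proves $\liminf\tau_n\ge\tau_*$ and
completes (iii).

Statement (ii) follows from the same estimates. On vectors that are constant on
multiplets, $C=E+(\tilde B-\hat\beta)$. This is at least $-o(1)$ in both spin channels,
because the two exceptional entries are nonnegative up to $O(\epsilon)$ by
Eq.~(\ref{node}). On the orthogonal complement $K$ vanishes and $C=B$. There the
eigenvectors are the nontrivial characters of $G$ on single multiplets. On a doublet the
eigenvalue is at least $-o(1)$. On a quartet, the character even under $a\to\pi-a$ has
eigenvalue $\beta/2v_a+o(1)$, and the two odd ones have $(d_3-x_3)/2v_a+o(1)$. The triplet
part of $d_3-x_3$ exceeds its singlet part $-\Lambda$ by $4(u_3+\sigma_3)>0$.

To finish (i) we must show that the full flow cannot continue beyond $\tau_*$. We use the
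fact, found by Chang, Chen and Lin and collaborators \cite{CCL}, that such RG equations are
gradient flows, together with an argument of the type introduced by Levine \cite{Lev}.
Define
\begin{equation}
\|g\|^2=\sum\frac{\frac14(w+4u)^2+\frac34w^2}{\sqrt{v_av_bv_{a'}v_{b'}}},
\end{equation}
summed over all allowed amplitudes. The numerator also equals
$\frac14(w-2u)^2+\frac34(w+2u)^2$. Within each particle--particle or particle--hole block,
$\gamma=\sqrt{v_pv_{p'}}/(v_p+v_{p'})$ is the same for all intermediate states. So the block
contributes $\mp\gamma\hat g^2$ to the flow of the symmetric matrix
$\hat g=g/(v_av_bv_{a'}v_{b'})^{1/4}$, and this is the gradient of
$\mp\gamma\,{\rm tr}\,\hat g^3/3$. Hence $\dot g=\nabla V(g)$, with $V$ a homogeneous cubic.

Let $g^0$ be the exact solution in which each amplitude $(a,b;a,b)$ equals $F_{ab}$ and all
others vanish, and let $X=g-g^0$. Then $\dot X=\nabla V(X)+LX$. Because $g^0$ is diagonal in
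every block, $\|L\|\le c$ uniformly in $n$ and $\tau$. Put $N=\|X\|^2$ and $r=3V(X)/N$.
Euler's relation $\langle X,\nabla V\rangle=3V$ gives $\dot N/N\le2(r+c)$ and
$\rho\equiv\|\nabla V\|/\|X\|\ge r$. For $r\ge10c$ it follows that
\begin{equation}
\dot r\ge3(\rho^2-c\rho)-2r(r+c)\ge r^2-5cr\ge r^2/2 .
\label{r}
\end{equation}
Once $r$ reaches a value $M\ge10c$, the solution diverges within a further time $2/M$.

For fixed $0<\tau<\tau_*$, Eq.~(\ref{est}) and the bound on $f-F$ show that amplitudes
connecting different multiplets contribute $o(n)$ to $N$. Therefore
\begin{equation}
\frac{N(\tau)}n\to{\cal N}(\tau)=\frac1{2\pi}\int_0^{\pi/2}
\nu\Big(\frac{\tau}{2v(p)}\Big)\frac{dp}{v(p)^2},
\end{equation}
where $\nu(\theta)$ is the squared distance of the quartet reference flow from $g^0$, at unit
velocity. A solution of a quadratic differential equation that diverges at $\kappa$ has norm
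at least ${\rm const}/(\kappa-\theta)$. Also
$\kappa-\tau/2v(p)\le{\rm const}\times(\tau_*-\tau+p^2)$. Hence ${\cal N}(\tau)\to\infty$ as
$\tau\to\tau_*$. Given $M\ge10c$, choose $\tau_1\in(\tau_*/2,\tau_*)$ with
$\ln[{\cal N}(\tau_1)/{\cal N}(\tau_*/2)]>(M+c)\tau_*$. For large $n$ the mean value theorem
then gives a time before $\tau_*$ at which $\dot N/N\ge2(M+c)$, and so $r\ge M$. Thus
$\limsup\tau_n\le\tau_*+2/M$. Since $M$ is arbitrary, Eq.~(\ref{main}) follows.

The gradient structure also holds for $\mu\neq0$. Equation (\ref{r}) with $g^0=0$, together
with continuous dependence on the velocities, shows that at fixed $n$ the divergence time is
continuous as $\mu\to0$. This justifies setting $\mu=0$ in the velocities.

For odd $n$ there are no transverse umklapps, and we take each band to be its own multiplet.
The reference flow is then $B=0$, so that $\hat\beta=\hat J=0$. The argument from
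Eq.~(\ref{inter}) to the bound on $\alpha$ applies for any $T$ and needs no symmetry of the
velocities. The coefficients in each Gronwall inequality are now independent of $T$, so the
three deviations are at most $ce^{cT}\epsilon\ln n$. They remain $o(1)$ when $T$ is a small
multiple of $\ln n$. This proves (iv).

We can compare these results with the spin--fluctuation picture of Ref.~\cite{BS}. The
relation $\phi_{\pi-a}=-\phi_a$ says that the pair wave function changes sign under
${\bf p}\to{\bf p}+(\pi,\pi)$. For the eigenvector that is even in $p_y$, the Fourier
transform over the eight Fermi points of the quartet is
\begin{equation}
A(\ell_x,\ell_y)\propto\big[1-(-1)^{\ell_x+\ell_y}\big]\cos(k_a\ell_x)\cos(a\ell_y).
\end{equation}
It connects opposite sublattices and has $A(1,0)/A(0,1)=-t_\perp/t$, which is the
$d_{x^2-y^2}$--like pattern. The absence of attraction at $p_y=\pm\pi/2$ also survives,
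through Eq.~(\ref{node}). The profile along the Fermi surface, however, is different. The
attractive eigenvectors live on separate quartets, and each is degenerate with a partner
odd in $p_y$ at this order. By Eq.~(\ref{eig}) the attraction increases toward $p_y=0$ and
$\pi$, but those two bands themselves do not share in it. Its source is the term
$x_1\circ x_2$ in Eq.~(\ref{quartet}), the product of the two transverse umklapps. For odd
$n$ this term is missing, and the estimate $e^{-n}$ of Ref.~\cite{LBF} holds only as an upper
bound.

The analysis stops at the first instability, so $\Delta_n$ is the largest gap scale. We have
not determined which strong--coupling phase the quartets enter, where pairing at nonzero
momentum may compete \cite{LBF}, nor whether the doublets acquire a gap at lower energy. The
quartet flow suggests a hierarchy $\ln[t/\Delta(p_y)]\simeq2\pi\kappa n\,v(p_y)/U$, similar
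to that of Ref.~\cite{LLR}. Establishing it would require following the remaining bands
below the first gap.

\end{document}
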